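\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\fr}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\avg}{\operatorname*{avg}}

\begin{document}

\title[The epsilon dichotomy for supercuspidal packets]{The epsilon dichotomy for supercuspidal L-packets of types $C_5$, $D_6$ and $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field with $p$ large, and let $G$ be $\mathrm{PGSp}_{10}$, $\mathrm{PGSO}_{12}$ or the adjoint group $E_7$. We show that every supercuspidal L-packet of $G$ has exactly one member distinguished by the Wan--Zhang model, and that a symplectic root number decides which inner form carries it. For regular parameters we identify this member. This proves the epsilon dichotomy conjecture of Wan and Zhang for those packets, after a necessary change of sign for one endoscopic class of $E_7$. The proof factorizes the root numbers over Galois orbits of roots by means of $\chi$-data.
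\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be the split adjoint group of type $C_5$, $D_6$ or $E_7$ over a $p$-adic field $F$. Wan and Zhang \cite{WZ2} attach a branching problem to $G$ and predict its solution in terms of root numbers. We study this prediction for supercuspidal parameters.

Such a parameter comes from a character of an elliptic torus through an admissible embedding of L-groups. On the Galois side, we use the $\chi$-data of the embedding to write each root number as a product of signs indexed by roots. On the side of representations, we reduce the multiplicity to the existence of a rational point in a fibre of a moment map. The two answers turn out to be values of the same Brauer class.

\subsection{Background}

The group $G$ has a subgroup $H=H_0\ltimes U$, where $H_0\cong\mathrm{PGL}_2$ and $U$ is the unipotent radical of a parabolic subgroup of type $3A_1$. There is a character $\xi$ of $H(F)$, trivial on $H_0(F)$ and generic on $U(F)$. Modulo the centre, these are Models 6, 9 and 10 of \cite{WZ2}.

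Let $B^+$ and $B^-$ be the split and non-split quaternion algebras. Twisting by the class of $B=B^\pm$ in $H^1(F,H_0)$ gives a pair $(G_B,H_B)$. For a representation $\pi$ of $G_B(F)$ put
$$m(\pi)=\dim\mathrm{Hom}_{H_B(F)}(\pi,\xi).$$
On the two remaining inner forms in type $D_6$, put $m(\pi)=0$.

Let $V$ be the spin, half-spin or $56$-dimensional representation of $\hat G$ attached to the model. It is symplectic. Let $\varphi$ be a discrete parameter with centralizer $S_\varphi$. For $s\in S_\varphi$, let $V^s$ be the $(-1)$-eigenspace of $s$, regarded as a Weil--Deligne representation through $\varphi$.

The \emph{epsilon dichotomy conjecture} \cite[Conjecture 1.4]{WZ2} says that the unique distinguished member of the packet $\Pi_\varphi$ corresponds to the character $s\mapsto\eps(V^s)$. Its \emph{weak form} \cite[Conjecture 1.6]{WZ2} says that this member lives on $G_{B^\pm}$ according as $\eps(V)=\pm1$.

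\subsection{Main results}

We assume throughout that
\begin{equation}\label{hyp}
p>(e(F/\mathbb Q_p)+2)\dim G.
\end{equation}
A discrete parameter is \emph{supercuspidal} if it is trivial on the Deligne $\mathrm{SL}_2$. For such $\varphi$ we use Kaletha's packet \cite{Ka1,Ka2,FKS}, taken over all inner forms. It is built from an anisotropic torus $S$. The group $S_\varphi$ contains $\hat S^\Gamma$, with equality when $\varphi$ is regular. In Section \ref{sec:fact} we define a sign $\omega_\varphi(s)$ for each $s\in\hat S^\Gamma$.

The following combines Theorem \ref{main} and Proposition \ref{sign}.

\begin{thm}\label{intro}
Let $\varphi$ be a supercuspidal parameter of $G$.
\begin{enumerate}[(i)]
\item We have $\sum_{\pi\in\Pi_\varphi}m(\pi)=1$.
\item The distinguished member lives on the split group if and only if $\eps(V)=1$.
\item Its representation of $S_\varphi$ restricts on $\hat S^\Gamma$ to a multiple of the character $s\mapsto\omega_\varphi(s)\eps(V^s)$.
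\item We have $\omega_\varphi(s)=1$ unless $G=E_7$ and the centralizer of $s$ has type $2A_3+A_1$. In that case both signs occur.
\end{enumerate}
\end{thm}

Thus the weak form holds for all supercuspidal parameters. For regular ones, the full conjecture holds as stated in types $C_5$ and $D_6$. In type $E_7$ it holds once $\omega_\varphi$ is inserted.

\subsection{Relation with previous results}

Wan and Zhang \cite{WZ1} proved a multiplicity formula in types $C_5$ and $D_6$, which gives (i) under the expected character identities. In \cite{WZ2} they reduced the conjecture for induced and endoscopic packets to conjectures for smaller models, assuming also a multiplicity formula in type $E_7$. Their reduction does not apply to discrete packets with a single member on $G$. Theorem \ref{intro} includes the supercuspidal packets of this kind, and assumes no conjecture for another model.

Our starting idea is due to Tam \cite{Tam1,Tam2}. He factorized the rectifiers of $\mathrm{GL}_n$ and its inner forms into $\chi$-data and $\zeta$-data, one factor for each Galois orbit of roots, by decomposing finite symplectic modules along these orbits. Proposition \ref{weightchar} extends his formula for the standard representation \cite[Proposition 6.5]{Tam1} to minuscule weights, and Proposition \ref{fact} is the analogous factorization of a root number.

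The prototype of the dichotomy is Prasad's theorem on trilinear forms \cite{Pr}. The distribution $I$ of Section \ref{sec:mult}, and its study by descent and Fourier transform, come from Waldspurger \cite{Wa} and were adapted to models of this shape by Wan \cite{Wan}. We apply it only to explicit test functions, so no truncation is needed.

\begin{rmk}
Hypothesis \eqref{hyp} ensures that the exponential converges on all topologically nilpotent elements and that the character formula of \cite{FKS} applies. We prove nothing for small $p$ or for parameters non-trivial on $\mathrm{SL}_2$. For non-regular $\varphi$, we do not determine the representation of $S_\varphi$ outside $\hat S^\Gamma$.
\end{rmk}

\subsection{Notations}

The residue field $k$ of $F$ has $q$ elements, and $v$ is the valuation on $\bar F$. We write $\Gamma\supset\mathcal W_F\supset I_F\supset P_F$ for the Galois, Weil, inertia and wild inertia groups. The additive character $\psi$ is trivial on $\fr p_F$ but not on $\fr o_F$. Put $\psi_K=\psi\circ\mathrm{tr}_{K/F}$ and $\psi_K^a(x)=\psi_K(ax)$. Root numbers are taken at $1/2$, so that $\eps(\nu,\psi_K^a)=\nu(a)\eps(\nu,\psi_K)$ for a character $\nu$.

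For a root or weight $\mu$, let $F_\mu$ and $F_{\pm\mu}$ be the fields of definition of $\mu$ and $\{\pm\mu\}$. We call $\mu$ \emph{symmetric} if they differ. In that case $\kappa_\mu$ is the quadratic character of $F_{\pm\mu}^\times$ attached to $F_\mu$.

The symbol $[\,\cdot\,]$ is $1$ if the enclosed statement is true and $0$ otherwise. Measures on groups and Lie algebras correspond under $\exp$.

\section{Some basic setups}

\subsection{The models}\label{sec:models}

Under $H_0$ we have $\fr g=\fr d\oplus(\fr h_0\otimes J)$, where the centralizer $\fr d$ has type $B_2$, $C_3$, $F_4$ respectively. Let $N,N'$ be the nilpotent members of a principal $\fr{sl}_2$-triple of $\fr d$. Under this triple, $J$ has three irreducible summands, of dimensions $(1,5,9)$, $(1,5,9)$, $(1,9,17)$ respectively.

The triple defines the parabolic subgroup $LU$, with $N'\in\fr u$. We identify $\fr g$ with $\fr g^*$ by an invariant form. Then $\xi(\exp Y)=\psi\pr{N,Y}$ for $Y\in\fr u$.

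The group $H_0$ is diagonal in $L_{\rm ad}=\mathrm{PGL}_2^3$, and acts simply transitively on triples of distinct points of $\mathbb P^1$. Hence
\begin{equation}\label{open}
\fr g=\fr h\oplus\fr b\quad\text{for a Borel subalgebra $\fr b$ of the split form.}
\end{equation}

Let $T$ be a maximal torus of $H_{0,B}$ and $M$ its centralizer in $G_B$. Then $M$ is a twisted maximal Levi subgroup with centre $T$. The element $N$ is regular in $\fr m=\fr d\oplus(\fr t\otimes J)$, since its centralizer there has dimension $\operatorname{rank}\fr d+3=\operatorname{rank}\fr g$. So $M$ is quasi-split, $U_M=U\cap M$ is a maximal unipotent subgroup, and $\xi|_{U_M}$ is generic.

\subsection{Roots and weights}

Let $\Phi$ be the root system of $G$ and $W$ its Weyl group. A generator $\la_0$ of $X_*(T)$ is a minuscule cocharacter. Its orbit $\Lambda=W\la_0$ is the set of weights of $V$. The following properties are read off from the three lists of weights.
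\begin{enumerate}[(W1)]
\item We have $\pr{\alpha,\la}\in\{0,\pm1\}$, and no weight is proportional to a coroot.
\item If $\la'\neq\pm\la$, exactly one of $\la-\la'$ and $\la+\la'$ is a coroot.
\item The set $\Phi_\la=\{\alpha:\pr{\alpha,\la}=1\}$ has $n=15,15,27$ elements. The set $\Lambda_\la=\{\la\}\cup\{\la-\alpha^\vee:\alpha\in\Phi_\la\}$ represents $\Lambda/\pm$, and its sum is $n'\la$ with $n'=6,6,10$.
\end{enumerate}

\subsection{Supercuspidal parameters}

We recall some facts from \cite{Ka1,Ka2}. The parameter $\varphi$ normalizes a maximal torus $\hat S\supset\varphi(P_F)$. This defines a tame anisotropic torus $S$ with $\Phi\subset X^*(S)$ and $\Lambda\subset X_*(S)$. Call $\mu\in X_*(S)$ \emph{tame} if it is trivial on $\varphi(P_F)$, and let $\bar\mu$ be its average under $I_F$. Then
\begin{equation}\label{nonsing}
\hat{\fr g}^{\varphi(I_F)}\subset\mathrm{Lie}\,\hat S,\qquad\text{and}\qquad \overline{\alpha^\vee}\neq0\text{ for every tame coroot }\alpha^\vee.
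\end{equation}

Choose tamely ramified $\chi$-data $\{\chi_\alpha\}$. Then $\varphi$ is the composite of the admissible embedding of \cite[\S2.6]{LS} with the parameter of a character $\theta$ of $S(F)$.

The group $\mathcal W_{F_\la}$ acts on the weight line $V_\la$ by a character $\theta_\la$ of $F_\la^\times$. Since $V$ is symplectic, $\theta_{-\la}=\theta_\la^{-1}$, and $\theta_\la$ extends $\kappa_\la$ when $\la$ is symmetric. In other words, $\{\theta_\la\}$ is a set of $\chi$-data for $\Lambda$.

Call $\la$ \emph{rational} if $F_{\pm\la}=F$. Then $F_\la/F$ is quadratic, because $S$ is anisotropic. Call $\la$ \emph{exceptional} if either $\theta_\la$ is unramified, or $\la$ is tame and $\bar\la=0$.

\begin{lem}\label{exc}
All rational weights have the same field $F_\la$. There is at most one exceptional pair $\pm\la$, and it is rational. Its field is unramified if $\theta_\la$ is unramified, and ramified otherwise.
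\end{lem}

\begin{proof}
By (W2), no element of $W$ fixes one weight and negates another. This gives the first claim.

If $\la'\ne\pm\la$ were both tame with average zero, (W2) would give a tame coroot with average zero, contrary to \eqref{nonsing}. So there is at most one such pair. It is therefore rational, and inertia negates it.

Now let $\theta_\la$ be unramified, and let $\la_1,\la_2,\dots$ be the $I_F$-orbit of $\la$. It contains no opposite pair, since otherwise $\kappa_\la$ would be ramified. The differences $\la_i-\la_j$ are tame with average zero, so they are not coroots. Hence the sums $\la_i+\la_j$, $i\neq j$, are coroots.

There is an $I_F$-fixed vector $w=\sum w_i$ with $0\ne w_i\in V_{\la_i}$. The equivariant map $\mathrm{Sym}^2V\to\hat{\fr g}$ sends $w_iw_j$, $i\ne j$, to a non-zero root vector. Distinct pairs have distinct sums. Indeed, if $\la_1+\la_2=\la_3+\la_4=\alpha^\vee$, then the coroot $\la_1+\la_3$ pairs to $2$ with $\alpha$, so $\la_1+\la_3-\alpha^\vee=\la_3-\la_2$ would be a coroot. Applying \eqref{nonsing} to the image of $w^2$, we conclude that the orbit is $\{\la\}$.

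A second pair with unramified character would now give an $I_F$-fixed root vector by (W2). So $\pm\la$ is unique, rational, and fixed by inertia. The two kinds of exceptional pair cannot coexist, by the first claim.
\end{proof}

\subsection{The packets}\label{sec:packets}

Let $X\in\fr s^*(F)$ satisfy $\theta(\exp Y)=\psi\pr{X,Y}$ on $\fr s_{0+}$. It is determined modulo $\fr s_0^*$. Put $X_\mu=\pr{X,d\mu(1)}$ and $a_\alpha=X_{\alpha^\vee}$. Then $\mu$ is tame if and only if $v(X_\mu)\geq0$.

We call $X$ \emph{generic} if all $X_\la$ are non-zero, and $X_\mu$ is a unit for every tame coroot or weight $\mu$ with $\bar\mu\ne0$. For such $\mu$, the residue of $X_\mu$ is a non-constant affine function on $\fr s^*_0/\fr s^*_{0+}$. There are fewer than $q$ of these functions, so generic elements exist. We fix one. Almost all elements of $X+\fr s^*_{0+}$ are then generic, and $\avg_{X'}$ denotes the average over this coset.

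Let $\mathcal E$ be the set of rational classes of admissible embeddings $j$ of $S$ into inner twists of $G$. It is a torsor under $H^1(F,S)=\mathrm{Hom}(\hat S^\Gamma,\mathbb C^\times)$. Its base point is the class $j_0$ for which $j_0X$ lies in a Kostant section of the split form. By \cite{Ko}, $j_0$ does not depend on the generic $X$. So each $j$ defines a character $\pr{j,\cdot}$ of $\hat S^\Gamma$.

Each $j$ also gives a supercuspidal representation $\pi_j$ of finite length, irreducible if $\varphi$ is regular. The packet $\Pi_\varphi$ consists of the constituents of the $\pi_j$. The characters of $\hat S^\Gamma$ occurring in the representation of $S_\varphi$ attached to $\pi$ are the $\pr{j,\cdot}$ with $\pi\subset\pi_j$; see \cite{Ka2} and \cite[\S4.4]{FKS}.

We use the following character formula \cite[\S4.3]{FKS}. Let $\gamma_0\exp Y$ be the topological Jordan decomposition of a regular element of the inner twist $G'$. Let $M$ be the connected centralizer of $\gamma_0$. Then
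\begin{equation}\label{char}
\Theta_{\pi_j}(\gamma_0\exp Y)=e(G')e(M)\,\eps(X^*(T_G)_{\mathbb C}-X^*(T_M)_{\mathbb C},\psi)\sum_{j'}(\Delta\theta)(j'^{-1}\gamma_0)\,\hat O^M_{j'X}(Y).
\end{equation}
Here $e(\cdot)$ is the Kottwitz sign, and $T_G,T_M$ are minimal Levi subgroups of the quasi-split forms. The sum is over the $M(F)$-classes of $G'(F)$-conjugates of $j$ whose image contains $\gamma_0$. The function $\hat O^M_Z$ is the Fourier transform of the Liouville measure on the $M(F)$-orbit of $Z$. Finally,
$$\Delta(\gamma)=\prod_{\alpha\in\Gamma\backslash\Phi,\ \alpha(\gamma)\ne1}\chi_\alpha\Big(\frac{\alpha(\gamma)-1}{a_\alpha}\Big).$$

\section{Chi-data and root numbers}

\subsection{Characters of the weight lines}

Fix $s\in\hat S^\Gamma$. Its centralizer $\hat G_s$ is connected, since $\hat G$ is simply connected. Let $G_s$ be the split group dual to $\hat G_s$. Its root system is $\Phi_s=\{\alpha:\alpha^\vee(s)=1\}$, and its Weyl group $W_s$ is the stabilizer of $s$ in $W$.

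We may regard $\varphi$ as a parameter of $G_s$. The $\chi$-data restricted to $\Phi_s$ then attach to it a character $\theta_s$ of $S(F)$. For $s=1$ this is $\theta$.

\begin{prop}\label{weightchar}
For $\la\in\Lambda$ and $x\in F_\la^\times$,
$$\theta_\la(x)=\theta_s(N_{F_\la/F}\la(x))\prod_{\alpha\in\Gamma_{F_\la}\backslash(\Phi_s\cap\Phi_\la)}\chi_\alpha(N_{F_\alpha F_\la/F_\alpha}x).$$
\end{prop}

\begin{proof}
The restriction of an admissible embedding to $\mathcal W_{F_\la}$ is the embedding defined by the $\chi_\alpha$ composed with norms \cite{Sch}. So we may assume $F_\la=F$.

Choose the positive roots so that $\la$ is dominant. In \cite[\S2.6]{LS}, the image of $w\in\mathcal W_F$ is $r(w)n(w)$. The Tits lift $n(w)$ lies in the derived group of the Levi subgroup defined by $\la$, so it acts trivially on $V_\la$.

The cochain $r(w)$ is a product over orbits of roots, and $\la$ kills the factors with $\pr{\alpha,\la}=0$. The other orbits are asymmetric and carry an invariant gauge. The factor of $\alpha\in\Phi_\la$ is therefore the parameter of $\chi_\alpha\circ\alpha$, and its composite with $\la$ is $\chi_\alpha|_{F^\times}$.
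\end{proof}

For symmetric $\la$, the element $X_\la$ has trace zero in $F_{\pm\la}$. Put
$$\eps_\la(X)=\eps(\theta_\la,\psi_{F_\la}^{X_\la})\in\{\pm1\}.$$

\begin{lem}\label{epsla}
We have $\eps_\la(X)=1$ if $\la$ is not exceptional, and $\eps_\la(X)=-1$ if $\theta_\la$ is unramified.
\end{lem}

\begin{proof}
Write $\theta_\la=\nu\eta$, where $\eta$ is a tame extension of $\kappa_\la$, and put $\psi'=\psi_{F_\la}^{X_\la}$. Since $\nu$ is trivial on $F_{\pm\la}^\times$, we have $\eps(\nu,\psi')=1$ by \cite{FQ}.

If $\la$ is not tame, then $\nu(\exp y)=\psi'(y)$ on $\fr p_{F_\la}$. The Gauss sum of $\nu$ is then supported on principal units, so twisting by $\eta$ does not change it.

If $\la$ is tame and $\bar\la\neq0$, then $F_\la/F_{\pm\la}$ is unramified and $X_\la$ is a unit. Take $\eta$ unramified. The twist multiplies the root number by $(-1)^{a-1}$, where $a\in\{0,1\}$ is the conductor exponent of $\theta_\la$.
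\end{proof}

\subsection{Factorization over the roots}\label{sec:fact}

Let $\Lambda^s$ be the set of weights of $V^s$. For $\alpha\in\Phi_s$, let $\Lambda^s_\alpha$ be the subset on which $\pr{\alpha,\la}=1$. The involution $\la\mapsto\alpha^\vee-\la$ of $\Lambda^s_\alpha$ has no fixed point, so $\#\Lambda^s_\alpha$ is even. Define
$$P_\alpha(X)=\prod_{\la\in\Lambda_\alpha^s}X_\la,\qquad z_s=\prod_{\la\in\Lambda^s/\pm}\la(-1),\qquad\omega_\varphi(s)=\theta_s(z_s).$$
By evenness, $P_{-\alpha}=P_\alpha$ and $z_s$ is central in $G_s$. Changing the $\chi$-data by $\zeta$-data changes $\theta_s$ by a character trivial on this centre. Hence $\omega_\varphi(s)$ depends only on $\varphi$ and $s$.

Let $\mathbb C[\Lambda^s]$ be the permutation representation of $\Gamma$, and put
$$\mathcal D_s(X)=\eps(\mathbb C[\Lambda^s],\psi)\prod_{\alpha\in\Gamma\backslash\Phi_{s,\rm sym}}\kappa_\alpha(P_\alpha(X)).$$

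\begin{prop}\label{fact}
We have
$$\omega_\varphi(s)\,\eps(V^s)=\mathcal D_s(X)\prod_{\la\in\Gamma\backslash\Lambda^s_{\rm sym}}\eps_\la(X).$$
\end{prop}

\begin{proof}
By inductivity in degree zero,
$$\eps(V^s)=\eps(\mathbb C[\Lambda^s],\psi)\prod_{\la\in\Gamma\backslash\Lambda^s}\eps(\theta_\la,\psi_{F_\la}).$$
A symmetric orbit contributes $\theta_\la(X_\la)^{-1}\eps_\la(X)$. Two opposite asymmetric orbits contribute $\theta_\la(-1)=\theta_\la(X_\la)^{-1}\theta_{-\la}(X_{-\la})^{-1}$.

It remains to evaluate $\prod_\la\theta_\la(X_\la)$, using Proposition \ref{weightchar}. The arguments of $\theta_s$ multiply to $\prod_{\la\in\Lambda^s}\la(X_\la)=z_s$. The other factors are indexed by the $\Gamma$-orbits of pairs $(\alpha,\la)$ with $\pr{\alpha,\la}=1$. Grouped according to $\alpha$, they give $\prod_{\Gamma\backslash\Phi_s}\chi_\alpha(P_\alpha(X))$. Since $P_{-\alpha}=P_\alpha$, the asymmetric orbits cancel in pairs, and each symmetric one gives $\kappa_\alpha(P_\alpha(X))$.
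\end{proof}

\section{The moment map}

\subsection{The slice}

Let $\fr a$ be a split Cartan subalgebra and $\fr c=\fr a^*/W$ the space of invariants of $\fr g^*$. Put $\Sigma=N+\fr h^\perp$. The Slodowy slice theorem \cite{GG} gives
$$\Sigma\cong U\times\fr d^{N'}\times\fr h_0^2.$$
The two copies of $\fr h_0$ come from the two non-trivial summands of $J$. To $(b,b')\in\fr h_0^2$, viewed as traceless matrices, attach the binary quadratic form $Q=(xb+yb')^2$. Let $\mathcal Q$ be the space of such forms.

\begin{prop}\label{slice}
\begin{enumerate}[(i)]
\item The map $\Sigma\to\fr c$ induces an isomorphism $\fr d^{N'}\times\mathcal Q\cong\fr c$.
\item The divisor $D\subset\fr c$ on which $Q$ degenerates is the image of a hyperplane $X_\la=0$. The quadratic extension of $F(D)$ over which $Q$ becomes a square is the one defined by the stabilizers $W_\la\subset W_{\pm\la}$.
\item Over $\fr c-D$, the variety $\Sigma$ is an $H$-torsor consisting of regular elements.
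\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{open}, restriction from $\Sigma$ to $\fr b^*$ is bijective. Hence $\Sigma\to\fr c$ is surjective. The map in (i) respects the Kazhdan gradings. The degrees on its source are
$$(2,4;6,8,10),\qquad(2,4,6;6,8,10),\qquad(2,6,8,12;10,14,18),$$
and these are the degrees of $W$. Its Jacobian is thus a non-zero constant, and a graded map with this property is an isomorphism.

Let $\fr t\subset\fr h_0$ be a split Cartan subalgebra. The subspace $\fr d^{N'}\times\fr t^2$ is the double cover of $D$ on which $Q$ is a square. Its points lie in $\fr m^*$ and annihilate $\fr t$. So the cover factors through $\{X_{\la_0}=0\}/W_{\la_0}$. The latter has degree $2$ over its image, which is an irreducible divisor. This proves (ii).

Finally, the pairs $(b,b')$ with a given non-degenerate $Q$ form a torsor under $\mathrm{SO}_3=H_0$. So $\fr g^*\to\fr c$ is smooth at these points of $\Sigma$, and they are regular by Kostant's criterion.
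\end{proof}

Let $\mathcal J\to\fr c$ be the group scheme of regular centralizers \cite{Ngo}. By (iii), $\Sigma/H$ is a section of the $\mathcal J$-gerbe $[\fr g^*_{\rm reg}/G]$ over $\fr c-D$. Its difference from the Kostant section is a $\mathcal J$-torsor $\mathcal T$.

For generic $X$ there is therefore a unique $j(X)\in\mathcal E$ whose inner twist is some $G_B$ and which carries $X$ into $G_B(F)\cdot\Sigma_B(F)$. Its position relative to $j_0$ is the class of the fibre of $\mathcal T$ at $X$.

\subsection{Two Brauer classes}

\begin{prop}\label{brauer}
For every $s\in\hat S^\Gamma$ we have $\pr{j(X),s}=\mathcal D_s(X)$.
\end{prop}

\begin{proof}
Since $W_s$ is a reflection group, $\fr c_s=\fr a^*/W_s$ is an affine space. The element $X$ defines an $F$-point of it. Let $\mathcal F$ be the function field of $\fr c_s$, and let $\mathcal S$ be the torus $\mathcal J_{\mathcal F}$.

The kernel of $s$ on $X_*(\mathcal S)$ defines a cyclic isogeny $\mathcal S'\to\mathcal S$. Let $\beta_1\in\mathrm{Br}(\mathcal F)$ be the image of $\mathcal T$ under the connecting map. Put
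$$\beta_2=w_2(\mathbb R[\Lambda^s])+\sum_{\alpha\in W_s\backslash\Phi_s}\mathrm{Cor}_{\mathcal F_{\pm\alpha}/\mathcal F}\big(\mathcal F_\alpha/\mathcal F_{\pm\alpha},P_\alpha\big).$$
Here $w_2$ is the second Stiefel--Whitney class, and the summands are corestrictions of quaternion algebras. Both classes are unramified away from the images of the coroot and weight hyperplanes.

By Tate--Nakayama duality, $\beta_1$ evaluates at $X$ to $\pr{j(X),s}^{\pm1}$. Each reflection acts on $\Lambda^s$ by an even permutation, so Deligne's theorem \cite{De} identifies $\eps(\mathbb C[\Lambda^s],\psi)$ with the value of $w_2$. Hence $\beta_2$ evaluates to $\mathcal D_s(X)$.

We show that $\beta_1$ and $\beta_2$ have the same residues. Their difference then lies in $\mathrm{Br}(\fr c_s)=\mathrm{Br}(F)$, by purity \cite{CTS}. Both classes vanish at the image of a general point of $\fr a^*(F)$, where the torus splits. So the difference is zero.

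\emph{The class $\beta_1$ along $a_\alpha=0$.} Let $R$ be the henselian local ring at the generic point of this divisor. It is not contained in $D$, so $\mathcal T$ is defined over $R$. The group $\mathcal J_R$ contains the centre $Z=\ker\alpha$ of the Levi subgroup of semisimple rank one, and its special fibre is $Z\times\mathbb G_a$. Hence $\mathcal T$ comes from $H^1(R,Z)$.

The inverse image of $Z$ in $\mathcal S'$ has character group $X^*(\mathcal S')/\mathbb Z\alpha$. If $\alpha\notin\Phi_s$, the inertia group is trivial. If $\alpha\in\Phi_s$, it is generated by the reflection $r_\alpha$, which acts trivially on this quotient because $\alpha^\vee\in X_*(\mathcal S')$. So the inverse image extends over $R$, and $\beta_1$ has residue zero.

\emph{The class $\beta_2$ along $a_\alpha=0$.} It is unramified if $\alpha\notin\Phi_s$. Otherwise $t=a_\alpha^2$ is a uniformizer of $R$, and the decomposition group is $\pr{r_\alpha}\times(W_s)_\alpha$.

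Let $A=\mathbb R[\Lambda^s_\alpha]$. This is an unramified representation, of dimension $2d$ say. The representation $\mathbb R[\Lambda^s]$ is the sum of an unramified one and the twist of $A$ by the quadratic character $(t)$. Now
$$w_2(A\otimes(t))=w_2(A)+(2d-1)\,w_1(A)(t)+\tbinom{2d}2(t)(t),$$
and $w_1(A\otimes(t))$ is unramified. So the residue of $w_2(\mathbb R[\Lambda^s])$ is $w_1(A)+d\,(-1)$.

In the corestrictions, only the symbol $(t,P_\alpha)$ ramifies. Its residue is the restriction of $P_\alpha$ to the hyperplane. There $X_{\alpha^\vee-\la}=-X_\la$, so $P_\alpha=(-1)^dy^2$, where $y$ is the product of one $X_\la$ from each pair. The group $(W_s)_\alpha$ acts on $y$ by $\det A$. This residue is therefore also $w_1(A)+d\,(-1)$, and the two cancel.

\emph{The class $\beta_2$ along $X_\la=0$.} By (W1), the map $\fr a^*\to\fr c$ is generically \'etale along this hyperplane. Let $\mathrm{sgn}_\la$ be the sign by which the decomposition group $(W_s)_{\pm\la}$ acts on $\la$.

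The class $w_2$ is unramified. The function $P_\alpha$ has a simple zero if $\la\in\Lambda^s$ and $\pr{\alpha,\la}\neq0$, and is a unit otherwise. In the first case, the stabilizer of $\pm\alpha$ in the decomposition group acts on $\alpha$ by $\mathrm{sgn}_\la$. So the residue is
$$[\la\in\Lambda^s]\cdot\#(\Phi_s\cap\Phi_\la)\cdot\mathrm{sgn}_\la.$$
If $\mathrm{sgn}_\la$ is non-trivial, the irreducible $\hat G_s$-submodule of $V$ with weights $W_s\la$ is symplectic. Then $\la$ pairs oddly with the sum of the positive roots in $\Phi_s$, so $\#(\Phi_s\cap\Phi_\la)$ is odd. The residue is thus $[\la\in\Lambda^s]\,\mathrm{sgn}_\la$.

\emph{The class $\beta_1$ along $X_\la=0$.} Let $R$ now be the henselian local ring of $\fr c$ along $D$. Over $R$ we can write $Q=ux^2+ty^2$, with $u$ a unit and $t$ a uniformizer. The matrices
$$b=\begin{pmatrix}\sqrt u&0\\0&-\sqrt u\end{pmatrix},\qquad b'=\begin{pmatrix}0&1\\t&0\end{pmatrix}$$
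give a point of $\Sigma(R[\sqrt u])$ with regular semisimple reduction. This point is conjugate to the Kostant section by some $g\in G(R^{\rm sh})$.

The torsor $\mathcal T$ is represented by the cocycle $\sigma\mapsto g^{-1}n_\sigma\sigma(g)$. Here $n_\sigma=1$ if $\sigma$ fixes $\sqrt u$, and $n_\sigma$ is the image of $b'$ in $H_0$ otherwise. Take valuations to obtain a cocycle with values in $X_*(\mathcal S)$. It is $0$ in the first case. In the second case it is a weight, by the Cartan decomposition, since $b'\in G(R)\la_0(t)G(R)$. By Proposition \ref{slice}(ii) this weight is fixed by $W_\la$, so it is $\pm\la$.

The residue of $\beta_1$ is obtained by restricting this cocycle to $(W_s)_{\pm\la}$ and applying $s$. It is again $[\la\in\Lambda^s]\,\mathrm{sgn}_\la$.
\end{proof}

\section{Multiplicities}\label{sec:mult}

Fix $B$ and an embedding $j$ into $G_B$. In this section $G,H,S,\fr g,\dots$ denote $F$-points of the $B$-forms, and $X$ stands for $jX$. For $f\in C_c^\infty(G)$ put
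$$I(f)=\int_{H\backslash G}\int_Hf(y^{-1}hy)\,\xi(h)^{-1}\,dh\,dy$$
whenever the outer integral converges absolutely. We define $I$ in the same way on $\fr g$.

\subsection{Test functions}

Let $x$ be the point of the building attached to $S$, and put $r_\alpha=-v(a_\alpha)\ge0$. Let $G^0$ be the twisted Levi subgroup whose roots are those with $r_\alpha=0$. Let $\bar G^0$ be its reductive quotient at $x$.

Let $\fr k$ be the lattice of depth $0$ on $\fr s$ and depth $r_\alpha/2$ on the root space of $\alpha$. Let $\fr k_{++}$ be defined by the corresponding strict inequalities, and let $\fr k_+$ be the kernel of $\fr k\to\mathrm{Lie}\,\bar G^0$. The associated groups $K\supset K_+\supset K_{++}$ are those of Yu's construction. The quotient $\fr V=\fr k_+/\fr k_{++}$ is a finite symplectic module under $\pr{X,[\cdot,\cdot]}$. Write $X=X_c+X_0$, with $X_c$ fixed by $G^0$ and $X_0\in\fr s^*_0$.

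By \cite{Ka1,Ka2,FKS}, $\pi_j$ is compactly induced from a representation $\rho\otimes\varkappa$ of $SK$. Here $\rho$ extends a Deligne--Lusztig representation of $\bar G^0(k)$ attached to $S$. The representation $\varkappa$ extends the Heisenberg representation of $K_+$ over the character $\psi\pr{X_c,\log(\cdot)}$ of $K_{++}$.

Let $f_j$ be the character of $\rho\otimes\varkappa$, extended by zero and divided by $\vol(SK)$. Mackey's formula gives an identity with non-negative outer integrand,
\begin{equation}\label{mackey}
m(\pi_j)=I(f_j).
\end{equation}

Write the Liouville measure on the orbit of $X$ as $d(X)\,dg/ds$, and define
$$f_X(Y)=\frac{d(X)}{\vol S}\,\psi\pr{X,Y}\,[Y\in\fr k].$$
For $M$ as in Section \ref{sec:models} and a conjugate $Z\in\fr m^*$ of $X$, define $f^M_Z$ on $\fr m$ in the same way. Put $\mathrm{Kos}(Z)=1$ if $Z$ is $M$-conjugate to a point of the Kostant section of $\fr m^*$ through $N$, and $\mathrm{Kos}(Z)=0$ otherwise. By the theorem of Shelstad and Kottwitz \cite{Ko}, $\mathrm{Kos}(Z)$ is the coefficient of the orbit of $N$ in the germ expansion of $\hat O^M_Z$. It is unchanged when $X$ moves in $X+\fr s_{0+}^*$.

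\begin{lem}\label{fourier}
The following hold, with absolutely convergent outer integrals.
\begin{enumerate}[(i)]
\item As distributions, $\int_Gf_X(y^{-1}\cdot y)\,dy=\avg_{X'}\hat O_{X'}$. The same holds for $f_Z^M$ on $\fr m$.
\item $I(f_X)=\avg_{X'}[j=j(X')]$.
\item $\int_{U_M\backslash M}\int_{\fr u_M}f_Z^M(y^{-1}Yy)\,\psi(-\pr{N,Y})\,dY\,dy=\mathrm{Kos}(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Fourier transform $\hat f_X$ is a constant on $X+\fr k^*$, where $\fr k^*$ is the dual lattice, and is zero elsewhere. Its total mass is $d(X)/\vol S$. By Hensel's lemma, $X+\fr k^*=K_{++}\cdot(X+\fr s^*_{0+})$, with constant Jacobian. These elements are regular elliptic, and (i) follows.

By Fourier inversion, $I(f_X)$ is the integral of $\hat f_X\circ\mu$ against the Liouville measure on the twisted cotangent bundle $\Sigma\times^HG$. Here $\mu$ is the moment map. By Proposition \ref{slice}(iii), the fibre over a generic $X'$ is one free $S$-orbit if $j=j(X')$, and is empty otherwise.

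Near such a fibre, a local section of $\mu$ gives coordinates $G\times\fr s^*$. The directions $\fr g/\fr s$ carry the form $\pr{X',[\cdot,\cdot]}$. On their orthogonal complement, $\fr s$ is isotropic and is paired canonically with $\fr s^*$. So the Liouville measure is $d(X')\,dg\,dX'$. The measure on $\fr g^*$ is $d(X')^2\,(dg/ds)\,dX'$. The image of the first under $\mu$ therefore has density $\vol S/d(X')$ with respect to the second. This proves (ii).

The same calculation with the Kostant section in place of $\Sigma/H$ proves (iii).
\end{proof}

\subsection{Decomposition of the finite symplectic module}

\begin{lem}\label{group}
Let $\gamma_0\in SK$ be topologically semisimple and conjugate into $H_0$, with connected centralizer $M$. On the topologically nilpotent elements of $\fr m$, the function $Y\mapsto f_j(\gamma_0\exp Y)$ is a linear combination of the $f_Z^M$, where $Z$ runs over the $K$-conjugates of $X$ in $\fr m^*$.
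\end{lem}

\begin{proof}
After conjugation by $K_+$, we may assume $\gamma_0\in SG^0_{x,0}$. Let $\bar M^0$ be the reductive quotient of $M\cap G^0$ at $x$.

By the Deligne--Lusztig character formula, extended to $\rho$ in \cite[\S3.4]{Ka1} and \cite[\S2]{Ka2}, the function $\mathrm{tr}\,\rho(\gamma_0\exp Y)$ is a combination of Green functions of $\bar M^0$. They are attached to the conjugates of $S$ containing $\gamma_0$. By Springer's hypothesis \cite{Kaz}, each is a multiple of a sum of functions $\psi\pr{Z_0,Y}$, over conjugates $Z_0\in\fr m^*$ of $X_0$.

It now suffices to show that $\mathrm{tr}\,\varkappa(\gamma_0\exp Y)$ is a constant times the average of $\psi\pr{X_c,\cdot}$ over the $(K_+\cap M)$-orbit of $Y$.

Let $P$ be a Sylow pro-$p$ subgroup of $K\cap M$. Apply the Glauberman correspondence to the action of $\gamma_0$ on $PK_+$ and on $K_+$. It shows that $\mathrm{tr}\,\varkappa(\gamma_0\,\cdot)$ is, on $P$, a multiple of an irreducible character extending the Heisenberg representation of $K_+\cap M$.

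The orbit method applies to $P$ by \eqref{hyp}; see \cite{GS}. The character it attaches to $X_c$ is another such extension, and is a multiple of the average above. The two extensions differ by a unique character of $P/(K_+\cap M)$, which is a maximal unipotent subgroup of $\bar M^0(k)$. This character is invariant under the Borel subgroup, hence trivial since $q>3$. Evaluating at $Y=0$ shows that the constant does not depend on $P$.
\end{proof}

Let $T$ be a maximal torus of $H_0$ with centralizer $M$. In the group, let $\Omega_T$ be the set of elements of $M$ whose topologically semisimple part lies in $T-\{1\}$. In the Lie algebra, let $\Omega_T$ be the set of sums of an element of $\fr t_0-\fr t_{0+}$ and a topologically nilpotent element of $\fr m$. The latter set is empty if $T$ is ramified.

For $f$ invariant under conjugation by $K$, put
\begin{equation}\label{desc}
f^T=\sum_{y\in M\backslash G/K}\frac{\vol K}{\vol(M\cap yKy^{-1})}\,f(y^{-1}\cdot y)\big|_{\Omega_T}.
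\end{equation}
The sum is finite by Harish-Chandra's compactness lemma. A bar over $f_X$ or $f^M_Z$ denotes its average under conjugation by the corresponding group $K$.

\begin{lem}\label{lie}
For $f=\bar f_X$, each term of \eqref{desc} is a sum of functions $\gamma_Z\bar f^M_Z|_{\Omega_T}$, where $Z\in\fr m^*$ is conjugate to $X$ and $\gamma_Z$ is a constant of absolute value $1$. Each $M$-orbit of such $Z$ occurs at most once in the whole sum.
\end{lem}

\begin{proof}
Replacing $T$ by a conjugate, we consider the term $y=1$. Let $Y\in\fr k\cap\Omega_T$, with image $\bar Y\in\mathrm{Lie}\,\bar G^0$.

Choose a maximal torus of $\bar G^0$ whose Lie algebra contains the semisimple part of $\bar Y$. Lift it to $G^0$, and let $S_1$ be the centralizer of the lift in $G^0$. Comparing invariants, the semisimple part is the reduction of a multiple of $d\la$, for a weight $\la$ of $S_1$. Weights are distinct modulo $p$, so $\la$ defines an $F$-torus $T_1\subset S_1$. Let $M_1$ be its centralizer. Then $Y\in\fr m_1+\fr k_+$, and $\mathrm{ad}\,Y$ is invertible modulo $\fr m_1$ on the graded pieces of $\fr k_+$. Successive approximation conjugates $Y$ into $\fr m_1$ by $K_+$. So we may assume $T=T_1\subset G^0$.

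Write $\fr g=\fr m\oplus\fr n$ under $T$, and correspondingly $\fr V=\fr V_{\fr m}\perp\fr V_{\fr n}$. The average of $\psi\pr{X,\cdot}$ over the $K$-orbit of $Y$ is the product of two averages: that of $\psi\pr{X_c,\cdot}$ over $K_+$, and that of $\psi\pr{X_0,\cdot}$ over $\bar G^0(k)$.

For the first, use $K_+=(K_+\cap M)\exp(\fr k_+\cap\fr n)$. For $A\in\fr k_+\cap\fr n$,
$$\pr{X_c,\exp(-\mathrm{ad}A)Y}\equiv\pr{X_c,Y}+\tfrac12\pr{X_c,[A,[A,Y]]}\pmod{\fr p_F}.$$
The last term is a non-degenerate quadratic form on $\fr V_{\fr n}$. Its discriminant is the square class of $\det(\mathrm{ad}\,\bar Y|\fr V_{\fr n})$, which is independent of $Y$. So the first average equals the analogous average for $M$, times a Gauss sum that is independent of $Y$ and has absolute value $(\#\fr V_{\fr n})^{-1/2}$.

For the second, we use the Lie algebra form of the Deligne--Lusztig formula \cite{Sp,Kaz}. It says that the sum of $\psi\pr{\cdot,\bar Y}$ over the $\bar G^0(k)$-orbit of $X_0$ equals $\pm q^{(\dim\bar G^0-\dim\bar M^0)/2}$ times the sum over the part of that orbit in $(\mathrm{Lie}\,\bar M^0)^*$. The sign is independent of $Y$. Each $\bar M^0(k)$-orbit in this part lifts to a $K$-conjugate $Z\in\fr m^*$ of $X$.

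Now multiply by $\vol K/\vol(K\cap M)$. The coefficient of the $(K\cap M)$-average of $\psi\pr{Z,\cdot}$ has absolute value
$$\big(\vol(\fr k\cap\fr n)\,\vol(\fr k_{++}\cap\fr n)\big)^{1/2}.$$
These two lattices are dual under $\psi\pr{Z,[\cdot,\cdot]}$, so this number is $d_M(Z)/d(X)$. That proves the first claim.

If two of the resulting elements $Z$ are $M$-conjugate, they come from the same double coset and the same $(K\cap M)$-orbit, because the stabilizer of $Z$ lies in $M$.
\end{proof}

\subsection{Values of multiplicities}

Let $\la$ be a rational weight. Put $E=F_\la$ and $\kappa=\kappa_\la$, and take $T\cong E^\times/F^\times$ in $H_{0,B^\pm}$. There is a unique $M$-class of admissible embeddings $S\to M$ carrying $\la$ to $\la_0$ and $X$ into the Kostant section. Let $j_\la^\pm\in\mathcal E$ be its class.

The Weyl element of $H_0$ shows that $j^\pm_{-\la}=j^\pm_\la$. We pass from $B^+$ to $B^-$ by twisting by the non-trivial class of $H^1(F,T)$, which is central in $M$. Hence
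\begin{equation}\label{flip}
\pr{j_\la^-,s}=\la(s)\pr{j^+_\la,s}.
\end{equation}
If $\la$ is tame, give $T$ total mass $1$ and define
$$c_\la=\eps(\kappa,\psi)^{-3}\int_{T-T_{0+}}\kappa\Big(\prod_{\alpha\in\Phi_\la}\frac{t-\bar t}{a_\alpha}\Big)\theta_\la(t)\,dt.$$

\begin{prop}\label{mult}
For every $j\in\mathcal E$,
$$m(\pi_j)=\avg_{X'}[j=j(X')]+\sum_{\pm\la}c_\la\big([j=j_\la^+]-[j=j^-_\la]\big)+R_j,$$
where the sum is over the pairs of tame rational weights. We have $|R_j|\le28/(q+1)$. Moreover $R_j=0$ if no such weight has unramified field.
\end{prop}

\begin{proof}
We may assume that $j$ maps to some $G_B$, since otherwise all terms vanish. Let $f$ be $f_j$ or $\bar f_X$. Let $f^u$ be its restriction to the topologically unipotent or nilpotent elements.

Apply the Weyl integration formula of $H$ to $f-f^u$. The Jacobian is $1$ on $\Omega_T$, so
\begin{equation}\label{weyl}
I(f-f^u)=\frac12\sum_T\int_{TU_M\backslash M}\int_{TU_M}f^T(y^{-1}hy)\,\xi(h)^{-1}\,dh\,dy,
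\end{equation}
and likewise on $\fr g$. Here $T$ runs over the classes of maximal tori of $H_0$. By Lemmas \ref{group} and \ref{lie}, each term of \eqref{desc} is made of functions $f_Z^M$. For split $T$ there are none, since $X$ is elliptic. For the other $T$, Lemma \ref{fourier}(iii) gives the absolute convergence that justifies \eqref{weyl}.

\emph{The Lie algebra.} For $f=\bar f_X$ only the unramified torus contributes, and \eqref{weyl} equals
$$\frac1{2\vol T}\sum_Z\gamma_Z\,\mathrm{Kos}(Z)\int_{\fr t_0-\fr t_{0+}}\psi\pr{Z,Y}\,dY.$$
Each $Z$ determines a rational weight $\la$, and each $\la$ comes from at most one $Z$ with $\mathrm{Kos}(Z)=1$. The integral vanishes unless $\la$ is tame. If $\la$ is tame, then $X_\la$ is a unit and the integral is $-\vol T/(q+1)$. We define $-R_j$ to be this expression. It has the stated properties, since $\#\Lambda\le56$. By Lemma \ref{fourier}(ii),
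$$I(\bar f_X^{\,u})=\avg_{X'}[j=j(X')]+R_j.$$

\emph{The unipotent part.} The Frobenius formula states that $\Theta_{\pi_j}=\int_Gf_j(y^{-1}\cdot y)\,dy$ as a distribution. Lemma \ref{group} with $\gamma_0=1$ shows that $f_j^u\circ\exp$ is a multiple of $\bar f_X^{\,u}$. By Lemma \ref{fourier}(i) and \eqref{char}, the multiple is $1$. Hence $I(f_j^u)=I(\bar f_X^{\,u})$.

\emph{The rest of the group.} Write $f_j^T(\gamma_0\exp Y)=\sum_Zc(\gamma_0,Z)f_Z^M(Y)$. By the Frobenius formula and Lemma \ref{fourier}(i), the function $\Theta_{\pi_j}(\gamma_0\exp Y)$ is the same combination of averages of the $\hat O_Z^M$.

Let $c(t)$ be the coefficient of the orbit of $N$ in the germ expansion of $\Theta_{\pi_j}$ at $t\in T$. By Lemma \ref{fourier}(iii), the contribution of $T$ to \eqref{weyl} is $\frac12\int_{T-T_{0+}}c(t)\,dt$, with $T$ of mass $1$.

We compute $c(t)$ from \eqref{char}. We have $e(M)=1$ and $e(G_{B^\pm})=\pm1$, since the split ranks differ by $3$. The torus $T_M=L\cap M$ has three copies of $\kappa$ in its character representation, and the rest is trivial. So the root number in \eqref{char} is $\eps(\kappa,\psi)^{-3}$.

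The terms with $\mathrm{Kos}=1$ correspond to the rational $\la$ with $j=j_\la^\pm$. Those with $\la$ not tame integrate to zero over each coset of $T_{0+}$.

Finally let $\la$ be tame and $\gamma=\la(t/\bar t)$, with $t\in E^\times$. Then $\alpha(\gamma)-1=(t-\bar t)/\bar t$ for $\alpha\in\Phi_\la$. By Proposition \ref{weightchar}, the factors $\chi_\alpha(\bar t)^{-1}$ of $\Delta(\gamma)$ combine with $\theta(\gamma)$ to give $\theta_\la(t)$. Among the remaining factors, the asymmetric orbits cancel in pairs. For symmetric $\alpha$ we have $F_\alpha=EF_{\pm\alpha}$, so $\kappa_\alpha=\kappa\circ N_{F_{\pm\alpha}/F}$. A pair of asymmetric orbits contributes a norm from $E$ to the product in $c_\la$. Therefore $(\Delta\theta)(\gamma)$ is the integrand of $c_\la$.

The weights $\la$ and $-\la$ contribute equally, and \eqref{mackey} completes the proof.
\end{proof}

\section{The dichotomy}

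Put $\eps^\natural(s)=\omega_\varphi(s)\eps(V^s)$. Propositions \ref{fact} and \ref{brauer}, with Lemma \ref{epsla}, give
\begin{equation}\label{jX}
\pr{j(X),s}=\begin{cases}\la(s)\,\eps^\natural(s)&\text{if there is an exceptional $\la$ with $\eps_\la(X)=-1$,}\\ \eps^\natural(s)&\text{otherwise.}\end{cases}
\end{equation}
In particular $\eps^\natural$ is a character. Let $j^\natural\in\mathcal E$ be the corresponding class. We show case by case that $m(\pi_j)=[j=j^\natural]$.

If $\la$ is tame and rational with $E$ unramified, we can take $t$ and $t-\bar t$ to be units in the integral defining $c_\la$. This gives
\begin{equation}\label{cur}
c_\la=\pm\Big([\theta_\la\text{ is unramified}]-\frac1{q+1}\Big).
\end{equation}

\subsection{Case when there is no exceptional weight}

By \eqref{jX}, $j(X')=j^\natural$ for all $X'$. Every tame rational weight has unramified field. By Proposition \ref{mult} and \eqref{cur}, the integer $m(\pi_j)-[j=j^\natural]$ has absolute value at most $56/(q+1)<1$. So it is zero.

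\subsection{Case when the exceptional weight is unramified}

Let $\la$ be this weight. Then $j(X')=j(X)$ for all $X'$, and its character is $\la\eps^\natural$. The same rounding gives
$$m(\pi_j)=[j=j(X)]\pm\big([j=j^+_\la]-[j=j_\la^-]\big),$$
with a sign independent of $j$. Multiplicities are non-negative, so the class that is subtracted must be $j(X)$. By \eqref{flip}, the class that is added is $j^\natural$.

\subsection{Case when the exceptional weight is ramified}

Let $\la$ be this weight, and let $\delta$ be a uniformizer of $E=F_\la$ of trace zero. By Lemma \ref{exc}, $\pm\la$ are the only tame rational weights. So $R_j=0$.

As $X'$ varies, $X'_\la/\delta$ is uniformly distributed in $\fr o_F$. Hence
$$\eps_\la(X')=\kappa(X'_\la/\delta)\,\eps(\theta_\la,\psi_E^\delta)$$
takes each sign half of the time. If $j'$ is the class with character $\la\eps^\natural$, we obtain
\begin{equation}\label{half}
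m(\pi_j)=\tfrac12\big([j=j^\natural]+[j=j']\big)+c_\la\big([j=j_\la^+]-[j=j_\la^-]\big).
\end{equation}

\begin{lem}
We have $2c_\la=\eps(V)$.
\end{lem}

\begin{proof}
The set $T-T_{0+}$ is the coset of $\delta$, of mass $1/2$. The quadratic Gauss sum gives $\eps(\theta_\la,\psi_E^\delta)=\eps(\kappa,\psi)\kappa(2)\theta_\la(\delta)$. Since $\eps(\kappa,\psi)^2=\kappa(-1)$ and $n$ is odd,
$$2c_\la=\eps(\theta_\la,\psi_E^\delta)\,\kappa\Big(\prod_{\alpha\in\Phi_\la}\delta/a_\alpha\Big).$$

On the other side, $V$ is induced from the representation $V^+=\bigoplus_{\mu\in\Lambda_\la}V_\mu$ of $\mathcal W_E$. By (W3), its dimension is $n+1$ and its determinant is $\theta_\la^{n'}$. Also $\theta_\la(\delta)^2=\kappa(-1)$, and $(n+1+n')/2$ is odd in all three cases. Hence
$$\eps(V)=\eps(\kappa,\psi)^{n+1}\theta_\la(\delta)^{-n'}\eps(V^+,\psi_E^\delta)=\kappa(-1)\,\eps(V^+,\psi_E^\delta).$$

The representation $\mathbb C[\Lambda_\la]$ is the restriction of the orthogonal representation $\mathbb C[\Lambda/\pm]$ of $\mathcal W_F$. It is thus conjugate-orthogonal, and its root number for $\psi_E^\delta$ is $1$ by \cite[Proposition 5.2]{GGP}. So $\eps(V^+,\psi_E^\delta)$ is the product of the $\eps(\theta_\mu,\psi^\delta_{F_\mu})$ over the orbits in $\Lambda_\la$.

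The asymmetric orbits cancel in pairs. By Lemma \ref{epsla}, a symmetric $\mu\neq\la$ gives $\kappa(N_{F_{\pm\mu}/F}(\delta/X_\mu))$. Therefore
$$\eps(V^+,\psi_E^\delta)=\eps(\theta_\la,\psi_E^\delta)\,\kappa\Big(\prod_{\alpha\in\Phi_\la}\delta/(X_\la-a_\alpha)\Big).$$
Since $v(X_\la)>0\ge v(a_\alpha)$, we may replace $X_\la-a_\alpha$ by $-a_\alpha$. This produces a second factor $\kappa(-1)$, and the lemma follows.
\end{proof}

Integrality in \eqref{half} forces $\{j^\natural,j'\}=\{j^+_\la,j^-_\la\}$. The only non-zero multiplicity is then $1$, and it occurs at $j^\pm_\la$ according as $\eps(V)=\pm1$.

Let $z$ be a central element of $\hat G$ acting on $V$ by $-1$. For every $j$ mapping to $G_{B^\pm}$ we have $\pr{j,z}=\pm1$. By the first assertion of Proposition \ref{sign}, $\eps^\natural(z)=\eps(V)$. So the distinguished class is $j^\natural$.

\subsection{The main theorem}

The three cases together prove the following.

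\begin{thm}\label{main}
Assume \eqref{hyp}, and let $\varphi$ be a supercuspidal parameter. For $j\in\mathcal E$, we have $m(\pi_j)=1$ if
$$\pr{j,s}=\omega_\varphi(s)\,\eps(V^s)\quad\text{for all }s\in\hat S^\Gamma,$$
and $m(\pi_j)=0$ otherwise. Exactly one $j$ satisfies this condition.\qed
\end{thm}

Parts (i) and (iii) of Theorem \ref{intro} follow from the description of $\Pi_\varphi$ in Section \ref{sec:packets}. Part (ii) follows by taking $s=z$.

\subsection{The sign $\omega_\varphi$}

\begin{prop}\label{sign}
We have $z_s=1$ unless $G=E_7$ and $\hat G_s$ has type $2A_3+A_1$. For $s$ of that type, there are regular supercuspidal parameters with $\omega_\varphi(s)$ of either sign.
\end{prop}

\begin{proof}
The group $\hat G_s$ is semisimple, since $\hat S^\Gamma$ is finite. We have $z_s=1$ exactly when the sum of a set of representatives of $\Lambda^s/\pm$ lies in $2X_*(S)$.

Say that $V^s$ has \emph{shape $d$} if it is the tensor product of the standard representation of a root subgroup $\mathrm{SL}_2$ and a $d$-dimensional representation of the other factors. If $\alpha^\vee$ is the root of this $\mathrm{SL}_2$, the sum is then $(d/2)\alpha^\vee$. For non-central $s$, the Borel--de Siebenthal list gives these possibilities.
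\begin{itemize}
\item In $\mathrm{Spin}_{11}$, the types $D_2+B_3$ and $D_4+B_1$ have shape $8$. The types $D_3+B_2$ and $D_5$ have $V^s=0$.
\item In $\mathrm{Spin}_{12}$, the type $D_2+D_4$ has shape $8$, and $2D_3$ has $V^s=0$.
\item In $E_7$, the type $A_1+D_6$ has shape $12$ or is half-spin, and the weights of the latter split into two sets of shape $8$. The type $A_7$ has $V^s=0$. The type $A_2+A_5$ has $V^s=0$ or $\wedge^3\mathbb C^6$. In the latter case the sum is $6\varpi_1$, and $3\varpi_1\in X_*(S)$. The type $2A_3+A_1$ has shape $6$.
\end{itemize}
For central $s$, the space $V^s$ is $0$ or $V$. The space $V$ is the sum of the two eigenspaces of an involution in this list. So $z_s=1$ except in the last case, where $z_s=\alpha^\vee(-1)\neq1$.

In that case let $S$ be the unramified torus defined by a Coxeter element of $W_s$. Choose $\theta$ of depth one with $v(a_\alpha)=-1$ for all $\alpha$. The resulting parameter is regular and is centralized by $s$. Twisting $\theta$ by a tame character that is non-trivial on $z_s$ preserves these properties and reverses $\omega_\varphi(s)$.
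\end{proof}

By Theorem \ref{main}, the formula $s\mapsto\eps(V^s)$ therefore fails for some regular supercuspidal packets of $E_7$. The missing sign is of the kind that Wan and Zhang include for $\mathrm{GL}_4\times\mathrm{GL}_2$, through the summand $\mathrm{std}_4\oplus\mathrm{std}_4^\vee$ in \cite[Table 1]{WZ2}.

\end{document}
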